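\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\eps}{\epsilon}
\newcommand{\low}{\mathit{low}}
\newcommand{\holes}{\mathit{holes}}
\newcommand{\pend}{\mathit{pend}}
\newcommand{\load}{\mathit{load}}
\newcommand{\seg}{\mathit{seg}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\Flush}{\textsc{Flush}}
\newcommand{\Refill}{\textsc{Refill}}
\newcommand{\Fix}{\textsc{Fix}}

\begin{document}

\title{Top-$k$ Range Reporting in External Memory\\ with Worst-Case Sublogarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic external-memory structure for {\em top-$k$ range reporting} with linear space, query cost $O(\lg_B n + k/B)$, and update cost $O((\lg_B n)/B^{1-\eps})$, where $n$ is the number of points, $B$ is the block size, and $\eps > 0$ is any constant. All bounds hold in the worst case, for every block size, and with $O(1)$ blocks of memory. They were previously known only with both queries and updates amortized (Brodal, 2016), and achieving them in the worst case was an open problem. With worst-case optimal queries, the best update cost was $O(\lg_B n)$ amortized (Tao, 2014).
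\end{abstract}

\section{Introduction} \label{sec:intro}

Let $S$ be a set of $n$ points, each consisting of a real {\em coordinate} and a real {\em score}. A {\em top-$k$ range query} specifies an interval $q = [x_1, x_2]$ and an integer $k$. Among the points of $S$ with coordinates in $q$, it asks for the $k$ with the highest scores, in any order, or for all of them if there are fewer than $k$. An {\em update} inserts or deletes a point, given by its coordinate and score. Inserting a point that is present, or deleting one that is absent, leaves $S$ unchanged. We want to maintain $S$ so that both queries and updates are cheap.

\head{Motivation.} An index on fast-changing data usually buffers its updates, so that one disk access serves many of them. The price is deferred work, which may fall due all at once. A single update can set off a cascade through much of the index, and a single query may have to apply a large backlog before it can answer. Amortized bounds allow both events. We show that for top-$k$ range reporting, the full benefit of buffering can be had without either.

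\head{Computation Model.} We work in the external memory model \cite{av88} with the conventions of \cite{t14}. An I/O transfers a block of $B$ words between the disk and a memory of $M$ words, where $M \ge cB$ for a sufficiently large constant $c$. Cost is counted in I/Os and space in blocks. A word has $\Omega(\lg n)$ bits, and $n \ge B$ (for a smaller set, read $n$ as $B$). We write $\lg_b x$ for $\max\{1, \log_b x\}$, with $b = 2$ by default. Our algorithms only copy and compare coordinates and scores.

Our update costs can be below one I/O. In the spirit of \cite{din22, brs25}, updates have {\em worst-case cost} $O(\mu)$ if {\em every} run of $m$ consecutive updates, whatever queries are interleaved, performs $O(1 + m\mu)$ I/Os. Here $\mu$ is evaluated at the largest $n$ during the run. So no update costs more than $O(1 + \mu)$, and when $\mu < 1$, any $1/\mu$ consecutive updates cost $O(1)$ together.

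\subsection{Previous Work} \label{sec:intro-pre}

Afshani, Brodal and Zeh \cite{abz11} solved the static problem with $O(n/B)$ space and the optimal query cost $O(\lg_B n + k/B)$. Keeping both bounds, Sheng and Tao \cite{st12} supported updates in $O(\lg_B^2 n)$ amortized I/Os, and Tao \cite{t14} in $O(\lg_B n)$ amortized I/Os. Brodal \cite{b16} then reduced the amortized update cost to $O((\lg_B n)/B^{1-\eps})$, for any constant $0 < \eps \le 1/2$, by adding buffers to the external priority search tree of Arge, Samoladas and Vitter \cite{asv99}. His query bound $O(\lg_B n + k/B)$, however, is only amortized. He asked whether his bounds can be obtained in the worst case.

Brodal's result and question also cover {\em three-sided range reporting}, which asks for all points in $q$ with at least a given score. For that problem, Nekrich \cite{n11} had obtained optimal queries and $O(1/B^\delta)$ amortized updates, for $\delta \le 1/4$, provided that $B^\delta = \Omega(\lg_B n)$.

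Even for ordinary range reporting on the line, the known worst-case bounds for buffered updates carry assumptions. The $B^\eps$-tree of Brodal and Fagerberg \cite{bf03} has the above update cost in the amortized sense, and Bender et al.\ \cite{bdf20} gave a randomized variant that avoids cascades. Das, Iacono and Nekrich \cite{din22} obtained deterministic worst-case bounds, with range queries that need $M = \Omega(B \lg_B n)$. Brodal, Rysgaard and Svenning \cite{brs25} relaxed this to $M = \Omega(B^{1-\eps} \lg n)$. With less memory, their bounds acquire a sorting term.

\subsection{Our Results} \label{sec:intro-ours}

We answer Brodal's question affirmatively, with no additional assumption on $B$ or $M$:

\begin{theorem} \label{thm:main}
For every constant $0 < \eps \le 1$, top-$k$ range reporting has a deterministic structure with $O(n/B)$ space, worst-case query cost $O(\lg_B n + k/B)$, and worst-case update cost $O((\lg_B n)/B^{1-\eps})$.
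\end{theorem}

This is one point on a tradeoff:

\begin{theorem} \label{thm:trade}
For every $2 \le \lambda \le B$, there is a deterministic structure with $O(n/B)$ space and worst-case update cost $O(\frac{\lambda}{B} \lg_\lambda n)$. Its worst-case query cost is $O(\lg_\lambda n + k/B)$ whenever $\lambda = \Omega((\lg\lg n)^4)$ or $B \le (\lg n)^{1/10}$.
\end{theorem}

To obtain Theorem~\ref{thm:main}, take $\lambda = \max\{2, B^\eps\}$. If $B > (\lg n)^{1/10}$, then $\lambda \ge (\lg n)^{\eps/10} = \Omega((\lg\lg n)^4)$, so one of the two conditions always holds.

In both theorems, $k$ may be replaced by the number of points reported, and the same bounds hold for three-sided queries. Setting each score equal to its coordinate gives a dictionary with membership, predecessor and {\em unsorted} range queries. It has the bounds of \cite{din22, brs25} without their memory assumptions.

Worst-case query bounds can be compared with a lower bound of Brodal and Fagerberg \cite{bf03}. It states that if a comparison-based dictionary performs $n \ge M^2$ insertions in $\delta n/B$ I/Os, with $\delta = O(B/\lg^3 n)$, then some membership query takes $\Omega(\log_{\delta \lg^2 n} (n/M))$ I/Os. A membership query is a top-$1$ query. So for $n \ge M^2$ and $\lg n \le \lambda \le B/\lg^4 n$, the query cost of Theorem~\ref{thm:trade} is optimal in the comparison model, given its update cost. Likewise, the factor $B^\eps$ in Theorem~\ref{thm:main} cannot be lowered to $B^{o(1)}$ when $B = (\lg n)^{\omega(1)}$ and $n \ge M^2$. We do not settle whether that factor is needed for smaller $B$, or whether the conditions in Theorem~\ref{thm:trade} can be dropped.

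We use two structures. The first (Section~\ref{sec:core}) is a buffered priority search tree in the style of \cite{b16}. Like \cite{t14, b16}, it finds a score threshold with Frederickson's heap selection algorithm \cite{f93}. Like \cite{din22}, it flushes buffers along a single path. The new point is to count buffered updates and missing points together. Their total does not grow on the way down, so refilling does not cascade either. Splitting one node per batch keeps the tree balanced. A query changes nothing, but it must match the buffered updates it meets with the points they cancel. This loses a factor $\lg\lg n$, which shorter buffers absorb unless $\lambda$ is very small.

For Theorem~\ref{thm:main}, that leaves only very small $B$, which is the harder case. The second structure (Section~\ref{sec:small}) does nearly all of the matching in advance. Each update sends a {\em probe} ahead of itself to mark the point it cancels. Probes travel mostly in groups, using precomputed tables (Section~\ref{sec:dir}). Each unfinished probe is parked so that it owns a long path of the tree, which guarantees that a query meets few of them.

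\section{A Structure for {\boldmath $\lambda = \Omega((\lg\lg n)^4)$}} \label{sec:core}

We may assume $B \ge 512$, since otherwise a constant number of blocks can serve as one. Set
\[
\Delta = \max\{8, \lfloor \lambda^{1/8} \rfloor\}, \qquad b = \lfloor B/\Delta^3 \rfloor, \qquad K = 5\Delta b .
\]
Then $1 \le b \le B/512$ and $K \le 5B/\Delta^2 \le B/10$.

Sections~\ref{sec:core}--\ref{sec:dir} work under two restrictions, which the appendix removes. First, the structure starts empty and receives at most $N$ updates, for a given $N \ge B$. Second, updates come in batches of at most $b$, on distinct points. The processing of a batch is a {\em round}, and queries are asked between rounds. Let $h_0$ be the least positive integer with $B\Delta^{h_0} \ge N$, and let $h$ be any integer with $h_0 \le h = O(h_0)$. Note that $h = O(\lg_\lambda N)$ and $h = O(N/B)$. The goal of this section is:

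\begin{lemma} \label{lmm:core}
There is a structure of $O(N/B)$ space, created in $O(N/B)$ I/Os, in which every round costs $O(\Delta^5 h)$ I/Os and every query costs $O((h + k/B)(1 + \Delta^{-2} \lg h))$ I/Os. Queries do not modify it.
\end{lemma}

We order points in two ways. {\em Keys}, intervals, left and right refer to the lexicographic order of (coordinate, score). {\em Higher} and {\em lower}, applied to points, refer to that of (score, coordinate). Thus distinct points never tie. For a query interval $q$ and a threshold $\theta$ in the second order, $R(\theta)$ denotes the region of all points that are in $q$ and not lower than $\theta$.

\subsection{Small Sets} \label{sec:core-small}

We begin with a top-down variant of the sweep structure of \cite{asv99}.

\begin{lemma} \label{lmm:cuts}
A set $Z$ of $O(\Delta B)$ points can be stored in $O(1 + |Z|/B)$ blocks, using $O(\Delta^2)$ I/Os, with the following properties. A catalog of $O(1)$ blocks lists $O(\Delta)$ {\em cuts}. Each cut has a key and an {\em altitude}, and the altitudes are distinct points of $Z$. For any $q$ and $\theta$, let $j$ be the number of cuts with key in $q$ and altitude not lower than $\theta$. Then $|Z \cap R(\theta)| \ge (j-1)B$, and $Z \cap R(\theta)$ can be reported in key order in $O(1 + j)$ I/Os.
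\end{lemma}

\begin{proof}
Build a binary tree of {\em cells}, each an interval of keys, starting from the whole line. A cell keeps, in key order, the $2B$ highest points of $Z$ inside it, or all of them if there are at most $2B$. If there are more, the cell is cut into two children at the key of the $(B+1)$-st point it keeps. The altitude of this cut is the lowest point kept. Every non-root cell contains at least $B$ points. So there are $O(1 + |Z|/B)$ cells, and each is built by one scan of $Z$. The catalog describes the tree.

A child inherits only $B$ of the points kept by its parent, so altitudes strictly decrease down the tree. The cuts with altitude not lower than $\theta$ therefore divide the line into cells. Each of these cells keeps all its points that are not lower than $\theta$, and it has at least $B$ such points unless it is the root. At most $j+1$ of the cells meet $q$, and at least $j-1$ lie inside $q$.
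\end{proof}

\subsection{The Tree and Its Updates} \label{sec:core-upd}

\head{Structure.} We use a weight-balanced tree \cite{av03} with leaves at level $0$ and root at level $h$. Initially it is a single path. Each node has a {\em slab}, which is an interval of keys, closed on the left. The slabs of the children partition that of the parent.

Each update creates an {\em item}, which records the point, the time of the update (its serial number), and a sign: positive for an insertion and negative for a deletion. Every non-root node $c$ has a {\em pilot set} $P(c)$ of at most $B$ positive items and a {\em buffer} $U(c)$ of items, all with keys in its slab. Both sets are {\em stored at the parent} of $c$. A leaf also has a {\em store} of positive items, stored at the leaf itself. Items in buffers are {\em buffered}, and the others are {\em settled}. We write $Z(u)$ for the set of settled items stored at $u$. An item is {\em under} $c$ if it is in $U(c)$ or is stored at a node in the subtree of $c$, including $c$.

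Each non-root node is {\em open} or {\em closed}, and is initially closed. Define $\holes(c) = B - |P(c)|$ if $c$ is open, and $\holes(c) = 0$ otherwise. For an internal node $u$, summing over its children, let
\[
\pend(u) = \sum_c |U(c)|, \qquad \load(u) = \pend(u) + \sum_c \holes(c).
\]

A leaf keeps a list of all distinct keys in its slab that have ever entered a store. The {\em weight} of a node is the total length of the lists in its subtree, so it never decreases. Let $W_i = B\Delta^i$. The following invariants hold between rounds.

\begin{itemize}
\item[(I1)] A node stores at most one item of each point. The items of a point, called its {\em chain}, get older from top to bottom. The top item comes from the latest update on that point. The point is in $S$ if and only if its chain is non-empty and the top item is positive.
\item[(I2)] If $c$ is closed, no item is under $c$, and all descendants of $c$ are closed. If $c$ is open, every item under $c$ is strictly lower than every item of $P(c)$.
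\item[(I3)] Every internal node $u$ has $\pend(u) \le K$ and $\load(u) \le 2K$.
\item[(I4)] A node at level $i$ has weight at most $5W_i/4$. A node produced by a split has weight between $W_i/4$ and $3W_i/4$ at that moment.
\end{itemize}

An item is {\em stale} if it is not the top of its chain. By (I2), a settled item is always the bottom of its chain. By (I3), an open node $c$ has $|P(c)| \ge B/2$, and we write $\low(c)$ for the lowest point of $P(c)$. On a level with more than one node, all nodes come from splits. So by (I4), a node has at most $5\Delta$ children, and there are $O(h + N/B)$ nodes.

Each node $u$ keeps the structure of Lemma~\ref{lmm:cuts} on $Z(u)$. In $O(1)$ further blocks, it keeps its buffered items in key order, and the slab, weight, state, pilot set size and $\low$ of each child. The total space is $O(N/B)$, and a node can be read and rebuilt in $O(\Delta^2)$ I/Os.

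\head{Moving Items Down.} We {\em deliver} an item $\iota$ of point $p$ to a node $u$ as follows. If $u$ is a leaf, remove the item of $p$ from the store, if there is one, and add $\iota$ if it is positive. Otherwise, let $c$ be the child of $u$ whose slab contains $p$.
\begin{itemize}
\item If $c$ is open and $p$ is lower than $\low(c)$, put $\iota$ in $U(c)$. It replaces any item of $p$ there.
\item Otherwise, $p$ has no item under $c$. Remove the item of $p$ from $P(c)$, if there is one. Add $\iota$ to $P(c)$ if it is positive, and discard it if not. If now $|P(c)| = B+1$, move the lowest item of $P(c)$ to $U(c)$ and declare $c$ open.
\end{itemize}
A delivery raises each of $\pend(u)$ and $\load(u)$ by at most $1$.

$\Flush(c)$ removes $b$ items from $U(c)$ and delivers them to $c$. It preserves (I1) and (I2), and it lowers both $\pend$ and $\load$ of the parent by $b$.

\head{Moving Items Up.} $\Refill(c)$ repeats the following step $b$ times, stopping early if $\holes(c) = 0$. If $U(c) \cup Z(c)$ is empty, close $c$. Otherwise, let $p$ be the highest point with an item in $U(c) \cup Z(c)$. Remove the one or two items of $p$ from this set, and add the newest of them to $P(c)$ if it is positive.

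The open children of $c$ will always have non-empty pilot sets during this operation. By (I2), $p$ is then the highest point under $c$, and it has no further items under $c$. Similarly, $c$ is closed only when nothing is under it. So (I1) and (I2) are preserved.

Each step lowers $\holes(c) + |U(c)|$ by at least $1$. Hence, if $\holes(c) \ge b$ at the start, $\Refill(c)$ lowers the load of the parent by at least $b$. It raises $\load(c)$ by at most $b$, and it raises $\pend$ nowhere.

Both operations take $O(\Delta^2)$ I/Os, since the $b$ highest points are found by one scan and at most two nodes are rebuilt.

\head{Restoring the Loads.} Suppose that $u$ exceeds the two bounds of (I3) by at most $b$ each. The procedure $\Fix(u)$ does nothing at a leaf. At an internal node, it acts as follows.
\begin{itemize}
\item If $\pend(u) > K$, some child $c$ has $|U(c)| > b$, because there are at most $5\Delta$ children. Run $\Flush(c)$ and then $\Fix(c)$.
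\item Otherwise, if $\load(u) > 2K$, the children have more than $K$ holes, so some child $c$ has $\holes(c) > b$. Run $\Refill(c)$ and then $\Fix(c)$.
\end{itemize}
Either action restores (I3) at $u$ and leaves $c$ with an excess of at most $b$. So $\Fix$ follows one downward path and costs $O(\Delta^2 h)$ I/Os. An open pilot set keeps at least $B - 2K - b > 0$ items throughout. Since a refill does not raise $\pend$, it is never followed by a flush.

\head{Rounds and Rebalancing.} A round delivers its batch to the root and runs $\Fix$ on the root. Weights change only if the flushes reach a leaf $z$. In that case, we look on the root-to-$z$ path for nodes that are {\em overweight}, meaning heavier than $W_i$ at level $i$. If there are any, we split {\em only the lowest one}. The root is never overweight, since $N \le W_h$.

A leaf is split at the median of its list. An internal node is split at the child boundary that divides its weight most evenly. The two halves inherit the open or closed state, and all sets are divided by key. Their loads are at most that of the old node, but their pilot sets may now have many holes. For each half $c$, we therefore alternate $\Refill(c)$ and $\Fix(c)$ until $\holes(c) = 0$. (These calls do not need $P(c)$ itself to be non-empty.) This takes $O(B/b) = O(\Delta^3)$ iterations. It involves no flush, so it changes no weight. Afterwards the load of the parent is no larger than before the split.

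A round thus costs $O(\Delta^5 h)$ I/Os. It remains to see that one split per round is enough.

\begin{lemma}
Invariant (I4) always holds.
\end{lemma}

\begin{proof}
We use induction over time. Let $u$ be a level-$i$ node of weight $w$. At most $\sum_{j<i} 4w/W_j \le 5w/B$ of its proper descendants come from splits, and every split of a proper descendant increases this number. From the round in which $u$ becomes overweight, every round that adds weight to $u$ adds at most $b$, and then splits $u$ or a proper descendant of $u$. Hence $w \le W_i + b(1 + 5w/B)$ as long as $u$ exists. Since $b \le B/512$, this gives $w \le 5W_i/4$.

When $u$ is split, $W_i < w \le 5W_i/4$. Each child weighs at most $5W_i/(4\Delta) \le 5W_i/32$. So the weight of each half is within $5W_i/64$ of $w/2$, which is also true for a leaf. It therefore lies between $W_i/4$ and $3W_i/4$.
\end{proof}

\subsection{Queries} \label{sec:core-qry}

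Let $\Pi$ be the set of $O(h)$ nodes on the search paths of the two endpoints of $q$. A node outside $\Pi$ is {\em inner} if its slab lies in $q$. Define
\[
V(\theta) = \Pi \cup \{c \mid c \text{ is inner and open, and } \low(c) \text{ is not lower than } \theta\}.
\]
By (I2), $V(\theta)$ is closed under taking parents, and every item in $R(\theta)$ is stored at a node of $V(\theta)$.

\head{Finding a Threshold.} Let $u$ be a node of $\Pi$ or an open inner node. Its {\em samples} are the altitudes of the cuts of $Z(u)$ with keys in $q$, together with $\low(c)$ for each open inner child $c$. They can be listed in $O(1)$ I/Os. Let $\sigma(\theta)$ be the total number of samples not lower than $\theta$, counted with multiplicity. All of these belong to nodes of $V(\theta)$, and $|V(\theta)| \le \sigma(\theta) + |\Pi|$.

\begin{lemma} \label{lmm:count}
$|S \cap R(\theta)| \ge \frac{B}{10}(\sigma(\theta) - 3|\Pi|)$.
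\end{lemma}

\begin{proof}
Write $\sigma = \sigma(\theta)$ and $\nu = |V(\theta) \setminus \Pi|$. Let $z$ be the number of settled items in $R(\theta)$. Exactly $\sigma - \nu$ of the samples counted by $\sigma$ are altitudes. Summing Lemma~\ref{lmm:cuts} over $V(\theta)$ gives $z \ge B(\sigma - 2\nu - |\Pi|)$. The pilot sets of the nodes in $V(\theta) \setminus \Pi$ lie in $R(\theta)$, so also $z \ge B\nu/2$. Adding four times the second inequality to the first gives $5z \ge B(\sigma - |\Pi|)$.

Settled items belong to distinct points. If a settled item in $R(\theta)$ is stale, its point has a buffered item stored in $V(\theta)$. So at most $K|V(\theta)| \le \frac{B}{10}(\sigma + |\Pi|)$ of the $z$ items are stale. The others represent points of $S$.
\end{proof}

View the samples as a binary max-heap. Sort the samples of each node in decreasing order. The children of a sample are the next sample of the same node and, if the sample is $\low(c)$, the first sample of $c$. Heap order follows from (I2). Attach the first samples of the nodes of $\Pi$ to a chain of $|\Pi|$ dummies of value $+\infty$. The heap is not built. Instead, the children of any element are found in $O(1)$ I/Os when needed.

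Let $\sigma^* = 10\lceil k/B \rceil + 3|\Pi|$. Traverse the heap until $\sigma^*$ samples have been seen. If there are not that many, set $\theta = -\infty$. Otherwise, let $\theta$ be the $\sigma^*$-th highest sample. Frederickson's algorithm \cite{f93} selects the $r$-th largest element of a binary heap in $O(r)$ steps, so it finds $\theta$ in $O(\sigma^*)$ I/Os.

By Lemma~\ref{lmm:count}, $R(\theta)$ contains the answer. A point is a sample at most twice, so $\sigma(\theta) \le \sigma^* + 1$. The same lemma shows that there are only $O(h + |S \cap q|/B)$ samples in all. So $\sigma(\theta)$, and the cost so far, are $O(h + k/B)$ even if $k$ denotes the size of the output. For a three-sided query, $\theta$ is given, and Lemma~\ref{lmm:count} yields the same bound on $\sigma(\theta)$.

\head{Collecting Candidates.} Write $V = V(\theta)$ and $t = |V| = O(h + k/B)$. Traverse $V$ level by level, from left to right. For each level $i$, write out three lists in key order:
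\begin{itemize}
\item $V_i$, the nodes of $V$ at level $i$, each with its slab, state and $\low$;
\item $Z_i$, the settled items in $R(\theta)$ stored at level $i$;
\item $U_i$, the buffered items in $R(\theta)$ stored at level $i$.
\end{itemize}
By Lemma~\ref{lmm:cuts}, this takes $O(t + \sigma(\theta)) = O(h + k/B)$ I/Os. We must now {\em clean} the lists, that is, remove all stale and all negative items. What remains is $S \cap R(\theta)$, from which linear-time selection \cite{bfp73} extracts the answer in $O(h + k/B)$ I/Os.

\head{Cleaning.} Merge the lists $U_i$ in a balanced binary pattern, keeping only the newest item of each point. Call the result $Y$. There are at most $Kt$ buffered items, so this costs $O(h + (Kt/B)\lg h)$ I/Os. A settled item is stale exactly when its point occurs in $Y$. Sorting the settled items would be too expensive, so we send each item of $Y$ to the only level where it can find a match.

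Say that a point $p$ {\em passes} level $i$ if $i = h$, or if $V_i$ has an open node $c$ whose slab contains $p$ and $p$ is lower than $\low(c)$. By (I2), a point that passes a level passes all higher levels. If $p$ has an item in $Z_i$, then $i$ is the lowest level that $p$ passes.

We distribute $Y$ according to the lowest level passed, by recursively bisecting the range of levels. Each bisection merges a sublist of $Y$ with one list $V_i$ and splits the sublist, preserving key order. The recursion has depth $O(\lg h)$ and $O(h)$ calls, and each $V_i$ is used at most once. So it costs $O(t + (Kt/B)\lg h)$ I/Os. Finally, merging each $Z_i$ with its part of $Y$ removes the stale settled items. We keep the other settled items and the positive items of $Y$.

Since $K/B \le 5/\Delta^2$, Lemma~\ref{lmm:core} follows.

\section{A Structure for {\boldmath $B \le (\lg n)^{1/10}$}} \label{sec:small}

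Let $a = \lceil h_0^{1/9} \rceil$. This section removes the extra factor from the query cost when blocks are small:

\begin{lemma} \label{lmm:small}
If $a \ge B$ and $a$ exceeds a suitable absolute constant, then Lemma~\ref{lmm:core} holds with query cost $O(h + k/B)$.
\end{lemma}

We keep the structure and the update algorithm of Section~\ref{sec:core}. We add information about which items are stale, and use it to clean faster.

\subsection{Stations and Gates} \label{sec:small-sta}

Fix
\[
h = a^9, \qquad s = a^6, \qquad g = a^5, \qquad H = h/g = a^4 .
\]
Note that $b \le a$, and that both $H \lg h$ and $b \lg h$ are $O(g)$.

A node is a {\em station} if its level is divisible by $g$. The {\em substations} of a station are its descendants $g$ levels down. Let $v$ be a substation of $u$. The {\em segment} $\seg(v)$ consists of the $g$ nodes on the path from $u$ down to the parent of $v$.

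A station is a {\em gate} if it is a leaf, or if its level is divisible by $s$ and at least $a^8$. The root is a gate, and a root-to-leaf path has $O(a^3)$ gates. For an internal node $u$ and a key in its slab, the {\em next gate} of $u$ is the first gate strictly below $u$ on the search path of that key.

Following $b$ keys down the tree one at a time would cost a factor $b$ too much. Section~\ref{sec:dir} avoids this factor:

\begin{lemma} \label{lmm:locate}
With $O(N/B)$ additional space and creation cost, and $O(h)$ additional I/Os per round, the following searches can be supported. Each is given an internal station $v$ and at most $b$ keys in its slab.
\begin{itemize}
\item[(a)] Find, for each key, the substation of $v$ that contains it.
\item[(b)] If $v$ is a gate, find, for each key, all stations on its path from $v$ to the next gate.
\end{itemize}
Performing one search of type (a) at every station of a downward path, and one of type (b) at every gate of the path, costs $O(h)$ I/Os in total.
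\end{lemma}

\subsection{Probes} \label{sec:small-probe}

\head{Structure.} Every positive item gets a {\em mark} bit, initially off. Every non-root station $v$ has a {\em registry} $\reg(v)$. This is a B-tree, ordered by point and time, on the unmarked positive items that have keys in the slab of $v$ and are stored in $\seg(v)$. It has $O(gB)$ entries.

Every update creates a {\em probe} with the same point and time. Probes are kept in an array indexed by time, and each is {\em active} or {\em finished}. An active probe has a {\em post}, which is a station on the search path of its key, and a {\em frontier}, which is the substation of the post on that path. Each station records which probe, if any, has it as its post, and which has it as its frontier. Each internal station $v$ also has a B-tree $\occ(v)$, ordered by key, on the probes posted at its substations.

Two kinds of objects {\em refer} to probes and will trigger their movement.
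\begin{itemize}
\item {\em Items.} A new item refers to the probe of its own update. When a delivery replaces an item in a buffer, the new item gives up its reference and takes over that of the replaced item, if any. An item that becomes settled drops its reference.
\item {\em Tickets.} Every update also creates a ticket, which refers to its probe. Tickets travel down the tree independently of items, and disappear only on reaching a leaf. An internal node holds at most $K$ tickets. In each round, the new tickets enter the root. Whenever a node then holds more than $K$, it passes $b$ of them to one child whose slab contains their keys. As in $\Fix$, this follows one path, and it costs $O(h)$ I/Os.
\end{itemize}

The {\em hunter} of a stale positive item $\iota$ is the probe of the first update on the same point after $\iota$. We maintain four more invariants.

\begin{itemize}
\item[(J1)] Only stale items are marked.
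\item[(J2)] Active probes have distinct posts, and hence distinct frontiers.
\item[(J3)] If an item or ticket stored at a node $u$ refers to an active probe, the post of that probe is strictly below the next gate of $u$.
\item[(J4)] Let $\iota$ be a stale, unmarked, positive item. Then its hunter is active, and the hunter's frontier is the node storing $\iota$ or an ancestor of that node. The item just above $\iota$ in its chain refers to the hunter.
\end{itemize}

By (J3), a probe is finished before its ticket reaches a leaf. So every active probe has a ticket in the tree. If the probe is in $\occ(v)$, (J3) places that ticket at a proper ancestor of $v$. Hence $\occ(v)$ has $O(hB)$ entries, and every operation on a registry or on $\occ(v)$ takes $O(\lg h)$ I/Os. Searching $\occ(v)$ for the two neighbors of a key tells us whether the substation containing that key is a post, and if so finds it. All the additions fit in $O(N/B)$ space.

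\head{Advancing.} Just before a group of at most $b$ items or tickets enters an internal gate $w$, we {\em advance} the active probes they refer to. New items and tickets are regarded as entering the root from an imaginary parent. Their probes start with no post, and with the root as frontier.

First, run search (b) of Lemma~\ref{lmm:locate} at $w$ on the keys of these probes. Then treat each probe $\pi$ separately. Let $w'$ be the next gate of $w$ for the key of $\pi$. If $\pi$ is already posted strictly below $w'$, leave it alone. Otherwise, withdraw it from its post, if it has one, and let it walk down from $w$.

During the walk, $\pi$ {\em inspects} stations. To inspect $v$, it searches $\reg(v)$ for items of its point that are older than $\pi$. If there are any, it scans $\seg(v)$, marks the topmost of them, removes that item from $\reg(v)$, and finishes. If there are none and $v$ is a leaf, $\pi$ marks the item of its point in the store, provided there is one older than $\pi$, and finishes in any case. The walk has three stages, and it stops as soon as $\pi$ finishes.
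\begin{enumerate}
\item Inspect, from top to bottom, the stations strictly below $w$ down to and including $w'$. These are known from the search. Set $v = w'$.
\item While $\occ(v)$ shows that the substation of $v$ on the path of $\pi$ is a post, set $v$ to that substation and inspect it.
\item The substation $v'$ of $v$ on the path of $\pi$ is now not a post. Find it by descending $g$ levels, and inspect it. Find and inspect the substation $v''$ of $v'$ in the same way. Give $\pi$ the post $v'$ and the frontier $v''$.
\end{enumerate}
Stage 2 is what makes this affordable. The probes already in place guide $\pi$ down at $O(\lg h)$ I/Os per station rather than $g$. A walk has at most $H$ inspections, two descents, and one scan with marking. So it costs $O(H \lg h + \Delta^2 g) = O(\Delta^2 g)$ I/Os.

\begin{lemma}
Advancing preserves (J1), (J2) and (J4), and it makes (J3) hold for the objects that enter $w$.
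\end{lemma}

\begin{proof}
A probe marks only older items of its own point, and these are stale. A new post was vacant, and it is strictly below $w'$. Posts only move down, so (J3) remains true for all other references to the probe.

For (J4), let $\pi$ be a walking probe that is the hunter of an unmarked item $\iota$. Its old frontier was in the subtree of $w$, so $\iota$ is stored in that subtree. By (I1) and the definition of the hunter, no item above $\iota$ in the chain is older than $\pi$. So $\pi$ cannot finish before it reaches the segment or leaf that stores $\iota$. If it gets there, it marks $\iota$. If it does not, $\iota$ is stored at or below the new frontier.
\end{proof}

\head{Flushes and Refills.} The next fact is the reason for keeping probes ahead of their items. It lets us update registries at stations only.

\begin{lemma} \label{lmm:nodestroy}
An unmarked positive item is never removed from the tree.
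\end{lemma}

\begin{proof}
A positive item $\iota$ stored at a node $c$ is removed only by a delivery to $c$ or by $\Refill(c)$. In both cases, the cause is the item just above $\iota$ in its chain, which is stored at the parent of $c$. Suppose that $\iota$ is unmarked. By (J4), that item refers to the hunter of $\iota$, which is active with its frontier at or above $c$. But the hunter is posted strictly below $c$. This follows from (J3) or, if $c$ is the root, from the advance that precedes the delivery. We have a contradiction.
\end{proof}

So, apart from marking, registries change only when an item enters the root or moves between a station $v$ and its parent. A flush or refill at $v$ moves at most $b$ items in this way. For those that are positive and unmarked, we find the substations by search (a), and transfer their entries between $\reg(v)$ and the registries of the substations. At the root and at a leaf, one side of the transfer is absent.

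When such an item moves {\em up} from $v$, we first look at the probe whose frontier is $v$. If that probe has the same point and is newer, we mark the item instead of entering it in $\reg(v)$. This is the only way in which an item could get above the frontier of its hunter, so that part of (J4) is preserved.

The last clause of (J4) holds for an item that has just become stale, since the new item above it refers to its own probe. The clause survives a replacement in a buffer, because the reference is taken over. An item that is settled or discarded has nothing below it in its chain, so its reference is not needed. Finally, consider (J3). The next gate does not change when an object enters a node that is not a gate, and a reference that is taken over stays at the same node. So (J3) is preserved as well.

\head{Rebalancing.} When a node is split, its tickets are divided by key. If it is a station, its registry and its $\occ$ tree are also divided by key and rebuilt, in $O(h)$ I/Os. The at most two probes that have it as post or frontier are redirected to the halves containing their keys. No item changes level, so (J1)--(J4) are unaffected. The refills that follow are handled as above.

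\head{Cost of a Round.} Along one path, registry transfers cost $O(h + Hb\lg h) = O(h)$ I/Os, by Lemma~\ref{lmm:locate}. A round has $O(\Delta^3)$ such paths. Probes are advanced on only two paths, that of the flushes and that of the tickets. This takes $O(h)$ I/Os for the searches, plus $O(ba^3) = O(H)$ walks, which cost $O(H \cdot \Delta^2 g) = O(\Delta^2 h)$ I/Os. So a round still costs $O(\Delta^5 h)$ I/Os.

\subsection{Proof of Lemma~\ref{lmm:small}} \label{sec:small-qry}

A query runs as in Section~\ref{sec:core-qry}, except for the cleaning. Marked items and negative items are dropped by a scan. It remains to find the stale, unmarked, positive items in the lists. By (J4), the hunter of each has its frontier in $V$.

Let $m$ be the number of active probes with frontiers in $V$. The segment of each such frontier lies in $V$. These segments start at distinct posts by (J2), so they are pairwise disjoint. Therefore
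\[
m \le t/g,
\]
and we can spend $O(g)$ I/Os on each of these probes.

We simulate their descent without modifying the structure. For $i = h, h-g, \ldots, 0$, we form a list $A_i$ of probes in key order. It is the merge of those whose frontiers are in $V_i$ and those passed down from $A_{i+g}$. For $i > 0$, merge $A_i$ with $V_{i-g}$. A probe is passed down if its key lies in the slab of a node $v \in V_{i-g}$ and $\reg(v)$ has no older item of its point. The other probes form a list $D_i$. Set $D_0 = A_0$.

Now merge $D_i$ with $Z_j$ and with $U_j$, for each level $j \ge 0$ with $i - g < j \le i$. Drop every item for which $D_i$ has a newer probe of the same point.

Every dropped item is stale. Conversely, let $\iota$ be a stale, unmarked, positive item in the lists, stored at level $j$ with $i - g < j \le i$. Its hunter enters the lists at level $i$ or higher. The stations between the hunter's frontier and $\iota$ are in $V$, and no item above $\iota$ in its chain is older than the hunter. So the hunter reaches $A_i$. It is not passed further: either $i = 0$, or its next station is outside $V$, or the registry of that station contains $\iota$. Thus the hunter is in $D_i$, and $\iota$ is dropped.

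The registry searches cost $O(mH\lg h) = O(mg)$ I/Os. Each list $D_i$ is scanned $O(g)$ times, for another $O(h + mg)$ I/Os. Every other list is scanned $O(1)$ times. As $mg \le t$, cleaning costs $O(h + k/B)$ I/Os. \qed

\section{Searching for Many Keys at Once} \label{sec:dir}

It remains to prove Lemma~\ref{lmm:locate}. At stations of level at most $a^8$, we simply follow each key on its own. Along a path, this costs $O(ba^8) = O(h)$ I/Os in total.

Call a station {\em high} if its level exceeds $a^8$. A search at a high station $v$ descends $d$ levels, where $d = g$ for type (a) and $d = s$ for type (b). It never goes below level $a^8$. We will perform it in $O(d)$ I/Os, which sums to $O(h)$ along a path. To this end, $v$ has a {\em directory} for each applicable value of $d$.

\subsection{A Static Directory}

The directory has an {\em entry} for the left boundary $\kappa$ of each station $d$ levels below $v$. The entry points to the stations $g, 2g, \ldots, d$ levels below $v$ whose slabs contain $\kappa$. By (I4), there are at most $5\Delta^d < \Delta^{d+1}$ entries.

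To search the entries, we trade space for batched search speed, as Bender et al.\ \cite{bfg14} do with exponential preprocessing. Arrange the boundaries in a complete $\Delta$-ary search tree of height $d+1$, padding as needed. For each depth and {\em every} $b$-tuple of nodes of that depth, store all their routing keys together. These are fewer than $b\Delta \le B$ keys, so they take $O(1)$ blocks. Their address is computed from the tuple. Now $b$ searches advance together by one level in $O(1)$ I/Os. So the predecessor entries of $b$ keys are found in $O(d)$ I/Os, and their pointers are read in $O(bd/g) = O(d)$ more.

A directory is built in {\em steps} of $O(d)$ I/Os. A step either fills in one tuple or makes one entry. An entry is made by descending from $v$ with key $\kappa$, and the right boundary of the station reached is the next $\kappa$. The number of steps and the size in blocks are both at most some $\tau = \Delta^{O(sb)} = \Delta^{O(a^7)}$. We have $W_{a^8} = B\Delta^{a^8}$ and $N/B \ge \Delta^{(a-1)^9}$. So for large $a$,
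\begin{equation} \label{eqn:tau}
3\tau b < W_{a^8}/4 \qquad \text{and} \qquad \tau h^2 \le N/B .
\end{equation}
There are $O(H + N/W_{a^8})$ high stations. By \eqref{eqn:tau}, $O(1)$ directories for each of them take $O(N/B)$ space. The directories of the initial path are built in $O(N/B)$ I/Os.

\subsection{Supporting Splits}

For each applicable $d$, a high station $v$ has one directory in use and one under construction. In every round whose flushes reach a leaf below $v$, the construction advances by one step. This costs $O(h)$ I/Os per round over all stations. A completed directory replaces the one in use, and a new construction begins. When $v$ is split, both halves go on using its directory, and both begin new constructions. A directory is freed when no station uses it.

So a directory may be out of date. We correct its answers with right links, as in \cite{ly81}. Every station points to its right neighbor on the same level. In a split, the left half keeps the identity of the old node. Hence a node never changes its left boundary, and a boundary never disappears.

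Consider a directory now used by $v$, whose construction began at time $t_0$. By (I4), a node produced by a split at level $a^8$ or higher must gain more than $W_{a^8}/4$ weight before it is split again. By \eqref{eqn:tau}, each half of a station therefore completes its own directory before it can be split. So our directory was built either by $v$ or by the station that $v$ was split from. Call whichever of these two exists at a given time the {\em owner}.

Since $t_0$, at most $3\tau$ rounds have added weight below the owner: $\tau$ during the construction, $\tau$ before a possible split of the owner, and $\tau$ after it. They added at most $3\tau b < W_{a^8}/4$ weight. So no node at level $a^8$ or higher has, since $t_0$, been produced by a split and then been split again while below the owner. It follows that on each level covered by the directory, {\em every slab of time $t_0$ has acquired at most one new boundary strictly inside the slab of $v$.}

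Now let $p$ be a key in the slab of $v$, and let $\kappa$ be its predecessor among the entries. Fix one of the levels covered, and let $z$ be the station recorded for $\kappa$ on that level. We claim that no boundary of time $t_0$ on this level lies in $(\ell, p]$, where $\ell$ is the left boundary of $z$. None lies in $(\ell, \kappa]$, because $z$ contained $\kappa$ at some time after $t_0$. None lies in $(\kappa, p]$, because such a boundary is also one on the lowest level covered, and would have an entry.

If $z$ lies to the left of the slab of $v$, replace it by the leftmost descendant of $v$ on that level. One descent of $O(d)$ I/Os finds these descendants for all keys and levels. By the claim and the previous paragraph, $p$ now lies in the slab of $z$ or of its right neighbor. So the corrections cost $O(d + bd/g) = O(d)$ I/Os, and Lemma~\ref{lmm:locate} is proved. \qed

\section*{Appendix}
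\section*{Proof of Theorem~\ref{thm:trade}}

For a given $N$, use Lemma~\ref{lmm:small} if its conditions hold, and Lemma~\ref{lmm:core} otherwise. We will ensure that $N = \Theta(n)$ at all times.

If $\lambda = \Omega((\lg\lg n)^4)$, then $\lg h = O(\Delta^2)$. If $B \le (\lg n)^{1/10}$, then $h_0 = \Omega(\lg n/\lg\lg n)$. In that case Lemma~\ref{lmm:small} applies unless $n$ is bounded by a constant, and then $\lg h = O(1)$. So under either condition, a query costs $O(\lg_\lambda n + k/B)$ I/Os. We now remove the two restrictions made in Section~\ref{sec:core}.

\head{From Batches to Single Updates.} Collect updates in memory in groups of $b$. Keep only the last update on each point within a group, and take the result as a batch. While the next group is being collected, execute the round of the previous batch at a uniform rate. The rate is
\[
O(\Delta^5 h/b) = O(\Delta^8 h/B) = O\!\left(\tfrac{\lambda}{B} \lg_\lambda N\right)
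\]
I/Os per update. The round has its own $O(B)$ words of memory, which queries leave untouched.

A query may arrive in the middle of a round. To give it a consistent view, keep two copies of every block, each stamped with a round number. All stamps are cleared when the structure is created. Round $r$ reads the copy with the larger stamp. It writes to the copy stamped $r$ if there is one. Otherwise it writes to the copy with the smaller stamp, and stamps it $r$.

A query during round $r$ reads, for each block, the latest copy with a stamp below $r$. It thus sees the structure exactly as round $r-1$ left it. At most $2b$ updates are missing from that state, and they are in memory. So the query retrieves the top $k + 2b$ points, applies these updates in one scan, and selects the top $k$. Space and costs grow by only a constant factor.

\head{From a Fixed Capacity to Arbitrary {\boldmath $n$}.} We use global rebuilding \cite{o83}, driven by a log of the updates. Divide the updates into phases. Let $S_i$ be the set at the start of phase $i$, with $S_0 = \emptyset$, and let $m_i = |S_i| + 8B$. Phase $i$ has $\ell_i$ updates, where $\ell_0 = B$ and $\ell_{i+1} = \lceil m_i/8 \rceil$. Since $|m_{i+1} - m_i| \le \ell_i$, induction gives $m_i/10 \le \ell_i \le m_i/4$. So $n = \Theta(m_i)$ throughout phases $i$ and $i+1$.

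Phase $0$ is served by an empty structure with $N = B$. During phase $i$, the current structure serves all operations, the updates are appended to a log, and we prepare the structure for phase $i+1$ in the background.

In the first half of the phase, we compute a list of $S_i$ by merge-sorting the list of $S_{i-1}$ together with the log of phase $i-1$. This takes $O((m_i/B) \lg m_i)$ I/Os. We then create a structure with $N = 2m_i$ and insert $S_i$ into it. In the second half, we replay the log of phase $i$ on the new structure, two entries for each arriving update. The new structure is up to date when the phase ends, and it takes over. It receives at most $|S_i| + \ell_i + \ell_{i+1} \le N$ updates in its lifetime. The old structure, list and log are discarded once they are no longer needed.

Spread evenly, this work adds to each update $O(1)$ updates of the new structure and $O((\lg n)/B)$ further I/Os. Both are within $O(\frac{\lambda}{B} \lg_\lambda n)$. Only $O(1)$ structures, lists and logs exist at a time, so the space is $O(n/B)$. \qed

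\end{document}
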